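\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{mathtools,amssymb,amsthm,paralist}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\leq{\leqslant}
\def\geq{\geqslant}
\newcommand{\T}{\mathbb{T}^2}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}

\title[A short proof of observable full-horseshoes]{A short proof of observable full-horseshoes for Lagrangian flows of stochastic 2D Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Huang and Zhang proved that the Lagrangian flow of the stochastic 2D Navier-Stokes equations has full-horseshoes on every pair of disjoint closed balls. We derive their theorem directly from the known exponential growth of tangent vectors, by following the two endpoints of an arc and counting shattered sets of times. The proof uses no entropy theory and no invariant manifolds.
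\end{abstract}
\maketitle

\section{Introduction}

Particles in a randomly stirred fluid are expected to move chaotically. For the stochastic 2D Navier-Stokes equations, Bedrossian, Blumenthal and Punshon-Smith \cite{BBPS} confirmed this at the infinitesimal level: the Lagrangian flow has a positive Lyapunov exponent.

At a visible scale, the model of chaos is Smale's horseshoe \cite{Smale}, whose orbits visit two sets in any prescribed order. A full-horseshoe asks for the same freedom along a set of times of positive density \cite{HL,HZ1}. Positive entropy yields a full-horseshoe on some pair of balls, but does not tell where these balls are. Huang and Zhang \cite{HZ2} showed that for the Lagrangian flow every pair of disjoint balls will do, and called such full-horseshoes \emph{observable}. The purpose of this paper is to give a short proof of their theorem (Theorem \ref{main}).

\subsection{Random Lagrangian flow}
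We work in the setting of \cite{HZ2}. Let $\T=(\mathbb{R}/2\pi\mathbb{Z})^2$, and let $\HH^s$ be the space of divergence-free, mean-zero vector fields on $\T$ of Sobolev class $H^s$. Fix $s\geq4$ and $\epsilon>0$, and put $\HH=\HH^s$. The velocity solves
\begin{equation}\label{NS}
\partial_tu_t+(u_t\cdot\nabla)u_t=\epsilon\Delta u_t-\nabla p+\dot W_t,\qquad \operatorname{div}u_t=0,\qquad u_0=u\in\HH,
\end{equation}
and the Lagrangian flow is given by
\begin{equation}\label{flow}
\frac{\mathrm d}{\mathrm dt}\varphi_tx=u_t(\varphi_tx),\qquad \varphi_0x=x.
\end{equation}
Here $W_t=\sum_{k\in\mathbb{Z}^2\setminus\{0\}}q_ke_kW^k_t$, where the $W^k$ are independent standard Brownian motions. With $k^\perp=(k_2,-k_1)$, the field $e_k(x)$ equals $\frac{k^\perp}{|k|}\sin(k\cdot x)$ if $k_2>0$ or $k_2=0<k_1$, and equals $\frac{k^\perp}{|k|}\cos(k\cdot x)$ otherwise. The constants $q_k\geq0$ satisfy two assumptions.
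\begin{description}
\item[Low modes] $q_k>0$ for $k=(\pm1,0)$ and $k=(0,\pm1)$.
\item[High modes] for some $\alpha\in(s+1,s+2)$, one has $q_k\approx|k|^{-\alpha}$ for all large $|k|$.
\end{description}

Fix $s'\in(s,\alpha-1)$. Since $\sum q_k^2|k|^{2s'}<\infty$, the law $\PP$ of $W$ is a measure on the Polish space
$$\Omega=\{\omega\in C([0,\infty);\HH^{s'}):\omega(0)=0\},$$
with the topology of locally uniform convergence. The solutions depend on the noise only through $W$, so we take $(\Omega,\PP)$ as the sample space. Write $\theta_t\omega=\omega(t+\cdot)-\omega(t)$. We quote two known results. The first collects basic properties of the velocity.

\begin{proposition}\label{basic}
The following hold.
\begin{enumerate}[(1)]
\item For every $(\omega,u)\in\Omega\times\HH$, equation \eqref{NS} with $W=\omega$ has a unique mild solution $u_t(\omega,u)$. As an element of $C([0,T];\HH)$, it is a continuous function of $(\omega|_{[0,T]},u)$.
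\item Without forcing, $\|u_t(0,u)\|_{\HH}$ tends to $0$ exponentially fast for every $u\in\HH$.
\item The Markov process $(u_t)$ is strong Feller. It has a unique stationary measure $\mu$, and $\int\|u\|_{\HH}\dd\mu<\infty$.
\end{enumerate}
\end{proposition}

Items (1), (2) and the moment bound are classical; see \cite[Chapter 2]{KS} and \cite[Appendix A]{BBPS}. Item (1) holds path by path because the stochastic convolution $\omega(t)+\epsilon\int_0^t\Delta e^{\epsilon(t-\tau)\Delta}\omega(\tau)\dd\tau$ defines a continuous map $\Omega\to C([0,T];\HH)$ when $s'>s$. For the rest of (3), see \cite[Sections 1 and 6]{BBPS}. The second result is the theorem on Lagrangian chaos, which is also the starting point of \cite{HZ2}.

\begin{proposition}[{\cite[Theorem 1.5 and Corollary 1.6]{BBPS}}]\label{growth}
There is $\lambda>0$ such that for every $u\in\operatorname{supp}\mu$, every $x\in\T$ and every unit vector $v\in T_x\T$,
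$$\liminf_{n\to\infty}\frac1n\log|d_x\varphi_n(\omega,u)v|\geq\lambda\qquad\text{for $\PP$-a.e. }\omega.$$
\end{proposition}

The standing low mode assumption of \cite{BBPS} also includes $k=(\pm1,\pm1)$. By \cite[Remark 7.6]{BBPS}, however, the results of that paper for \eqref{NS} need only the high mode assumption.

\subsection{Main result and discussions}
Let $\mathbb{Z}_+=\{0,1,2,\dots\}$. Balls always have positive radius.

\begin{thm}[Huang and Zhang \cite{HZ2}]\label{main}
Let $U_1,U_2$ be disjoint closed balls in $\T$. There is a constant $b>0$ such that for $\PP\times\mu$-a.e. $(\omega,u)$, some set $J=J(\omega,u)\subset\mathbb{Z}_+$ has the following properties:
\begin{enumerate}[(a)]
\item the limit $\lim_{n\to\infty}\frac1n|J\cap\{0,\dots,n-1\}|$ exists and is at least $b$;
\item for each $\sigma\in\{1,2\}^J$, there is $x_\sigma\in\T$ with $\varphi_j(\omega,u)x_\sigma\in U_{\sigma(j)}$ for all $j\in J$.
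\end{enumerate}
\end{thm}

\begin{rem}
The unit of time plays no role below. For any $\tau>0$, the same proof gives the theorem with $\varphi_{\tau j}$ in place of $\varphi_j$.
\end{rem}

The proof in \cite{HZ2} establishes that the invertible extension of the flow is a $K$-system relative to the noise. It uses Pesin's entropy formula, stable and unstable manifolds, absolute continuity and the Pinsker $\sigma$-algebra, and then applies the construction of full-horseshoes from entropy in \cite{HZ1}. Random horseshoes with additional expanding or hyperbolic geometry were built by Lamb, Tenaglia and Turaev for non-uniformly expanding maps \cite{LTT1,LTT2}. Tenaglia \cite{Ten} treated the random standard map, using large deviations for the two-point motion and finite-time Pesin theory. Our argument gives neither the $K$-property nor such geometry, but it needs none of these tools.

We let the flow carry an arc. Whenever one endpoint is well inside $U_1$ and the other is well inside $U_2$, we cut off the two end pieces lying in these balls and keep one of them at random. Cuts have positive frequency. Otherwise the endpoints would spend almost all of their time very close together, and Proposition \ref{growth} would make their distance grow exponentially on a bounded torus. Different pieces are cut at different times, whereas the theorem asks for one set $J$ serving all itineraries. An elementary count of shattered sets supplies these common times.

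Several ingredients are borrowed. The counting inequality is the inductive step in Pajor's proof of the Sauer-Shelah lemma \cite{Pajor}. Mendelson and Vershynin \cite[Proposition 10]{MV} iterated it along a tree, and it appears in the form used here in \cite{AHHM,GMRT}. Shattering is a standard tool in entropy theory \cite{GW,KL,HL}, and our passage from finite to infinite sets of times follows that tradition; compare \cite[Section 5]{HZ1}. Control by shear flows comes from \cite[Section 7]{BBPS}. That a positive exponent repels the two-point motion from the diagonal goes back to Baxendale and Stroock \cite{BaxS}, and is central in \cite{BBPS2}. We need only a soft form of this principle, obtained by averaging as in Furstenberg and Kifer \cite{FK} and Bena\"im and Strickler \cite{BenS}.

Section \ref{sec2} contains preliminary lemmas. In Section \ref{sec3} we show that cuts have positive frequency, and in Section \ref{sec4} we deduce Theorem \ref{main}.

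\section{Ergodicity, two-point control and shattered sets}\label{sec2}

Put $Z=\Omega\times\HH$, $\mathbf P=\PP\times\mu$ and $\Theta(\omega,u)=(\theta_1\omega,u_1(\omega,u))$. By Proposition \ref{basic}(1) and the embedding $\HH\subset C^2$, the maps $\Theta:Z\to Z$ and $\varphi_n:Z\to\operatorname{Diff}^1(\T)$ are continuous, and
$$\varphi_{n+k}(z)=\varphi_n(\Theta^kz)\circ\varphi_k(z).$$
Gronwall's inequality gives, for $x\neq y$,
\begin{equation}\label{gronwall}
\Big|\log\frac{\operatorname{dist}(\varphi_nx,\varphi_ny)}{\operatorname{dist}(x,y)}\Big|\leq\int_0^n\|\nabla u_t\|_\infty\dd t.
\end{equation}

\subsection{Ergodicity and two-point control}
A \emph{control} is a smooth path $\omega\in\Omega$ with values in $\operatorname{span}\{e_k:|k|=1\}$. By the low mode assumption and the Cameron-Martin theorem, every control belongs to the support of $\PP$.

\begin{lemma}\label{ergodic}
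The measure $\mathbf P$ is $\Theta$-invariant and ergodic.
\end{lemma}
\begin{proof}
The zero path is a control. By Proposition \ref{basic}(1) and (2), the chain $(u_n)_{n\in\mathbb{Z}_+}$ therefore reaches any neighbourhood of $0$ from any point with positive probability. So $0$ is in the support of each of its stationary measures. Distinct ergodic stationary measures of a strong Feller chain have disjoint supports (see \cite[Section 3]{HM}). Hence $\mu$ is the only stationary measure of this chain, and it is ergodic. Invariance and ergodicity pass to the skew product by \cite[Chapter I, Theorem 2.1]{Kifer}.
\end{proof}

\begin{lemma}\label{control}
Let $V_1,V_2\subset\T$ be non-empty open sets, $u\in\HH$ and $x\neq y$. Then for some $n\geq1$,
$$\PP\{\omega:\varphi_n(\omega,u)x\in V_1,\ \varphi_n(\omega,u)y\in V_2\}>0.$$
\end{lemma}
\begin{proof}
This set of paths is open, so it suffices to find a control in it. Choose $x^*\in V_1$ and $y^*\in V_2$ with $x^*_i-y^*_i\notin\pi\mathbb{Z}$ for $i=1,2$.

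First let $u=0$. Consider the horizontal and vertical shears
$$w(x)=(A\cos x_2+B\sin x_2,\,0)\quad\text{and}\quad w(x)=(0,\,A\cos x_1+B\sin x_1),$$
where $A,B\in\mathbb{R}$. They lie in $\operatorname{span}\{e_k:|k|=1\}$, and satisfy $(w\cdot\nabla)w=0$ and $\Delta w=-w$. Let $\chi$ be a smooth bump function in $(0,1)$ with integral $1$. Then $u_t=\chi(t)w$ solves \eqref{NS} for the control $\omega(t)=(\chi(t)+\epsilon\int_0^t\chi)w$, and its time-one map is $\operatorname{id}+w$. Using bumps with disjoint supports, we realize any finite composition of such maps as $\varphi_1(\omega,0)$ for a control $\omega$.

Three shears take $(x,y)$ to $(x^*,y^*)$. By symmetry we may assume $x_1\neq y_1$. A vertical shear can then change $x_2-y_2$ by any amount, so we arrange that $x_2-y_2\notin\pi\mathbb{Z}$. Now $(\cos x_2,\sin x_2)$ and $(\cos y_2,\sin y_2)$ are linearly independent, so a horizontal shear moves the first coordinates to $x_1^*,y_1^*$. For the same reason, a vertical shear then moves the second coordinates to $x_2^*,y_2^*$.

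Now let $u$ be arbitrary. Since $\int_0^\infty\|u_t(0,u)\|_{C^1}\dd t<\infty$, the points $\varphi_n(0,u)x$ and $\varphi_n(0,u)y$ converge, and their limits are distinct by \eqref{gronwall}. Let $\omega^*$ be the control constructed above for these two limits. Use no force up to time $n$, and use $\omega^*$ afterwards. The flow at time $n+1$ is
$$\varphi_1(\omega^*,u_n(0,u))\circ\varphi_n(0,u).$$
As $u_n(0,u)\to0$, the images of $x$ and $y$ tend to $x^*$ and $y^*$. They lie in $V_1$ and $V_2$ for large $n$.
\end{proof}

\subsection{Shattered sets}
From now on the balls $U_1,U_2$ are fixed.

\begin{definition}
A set $A\subset\T$ \emph{shatters} $J\subset\mathbb{Z}_+$ at $z\in Z$ if for every $\sigma\in\{1,2\}^J$ there is $x\in A$ with $\varphi_j(z)x\in U_{\sigma(j)}$ for all $j\in J$. Let $N_n(z,A)$ be the number of subsets of $\{0,\dots,n\}$ shattered by $A$ at $z$.
\end{definition}

A non-empty set $A$ shatters $\emptyset$, so $N_n(z,A)\geq1$.

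\begin{lemma}\label{pajor}
Let $A_1,A_2\subset A$ and $0\leq k\leq n$. If $\varphi_k(z)A_i\subset U_i$ for $i=1,2$, then
$$N_n(z,A)\geq N_n(z,A_1)+N_n(z,A_2).$$
\end{lemma}
\begin{proof}
A set shattered by $A_1$ or by $A_2$ is shattered by $A$, and it does not contain $k$ because $U_1\cap U_2=\emptyset$. If $J$ is shattered by both, and so is counted twice on the right, then $A$ also shatters $J\cup\{k\}$.
\end{proof}

Identify the subsets of $\mathbb{Z}_+$ with the points of the compact space $\Sigma=\{0,1\}^{\mathbb{Z}_+}$. Define a continuous map of $Z\times\Sigma$ by
$$S(z,J)=(\Theta z,\{j\in\mathbb{Z}_+:j+1\in J\}).$$

\begin{lemma}\label{closed}
The set $Y=\{(z,J):\T\text{ shatters }J\text{ at }z\}$ is closed, and $S(Y)\subset Y$.
\end{lemma}
\begin{proof}
Let $(z_i,J_i)\in Y$ converge to $(z,J)$, and let $\sigma\in\{1,2\}^{\mathbb{Z}_+}$. Choose $x_i$ realizing $\sigma$ on $J_i$ at $z_i$. Each $j\in J$ belongs to $J_i$ for large $i$, and the balls are closed. So any limit point of $(x_i)$ realizes $\sigma$ on $J$ at $z$. The inclusion follows from $\varphi_j(\Theta z)(\varphi_1(z)x)=\varphi_{j+1}(z)x$.
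\end{proof}

\section{An advected arc is cut with positive frequency}\label{sec3}

In this section we prove the key estimate, Proposition \ref{frequency}. Embed $\T$ in $\mathbb{C}^2$ by $x\mapsto(e^{\mathrm ix_1},e^{\mathrm ix_2})$, and write $|x-y|$ for the Euclidean distance there. Then $|x-y|<3$ and $|x-y|\leq\operatorname{dist}(x,y)\leq\frac\pi2|x-y|$. Fix non-empty open sets $V_i\subset U_i$ and $r\in(0,1)$ such that
\begin{equation}\label{margin}
|x-y|\geq r\qquad\text{for all }x\in V_i,\ y\in\partial U_i,\ i=1,2.
\end{equation}

\subsection{Pairs of points and Lyapunov exponent}
We compactify the space of pairs of distinct points by adding the unit tangent vectors. Let $X$ be the set of triples $\xi=(x,y,v)$, with $x,y\in\T$ and $v$ a unit vector of $\mathbb{C}^2$, such that
$$\text{either}\quad x\neq y\ \text{ and }\ v=\frac{y-x}{|y-x|},\qquad\text{or}\quad x=y\ \text{ and }\ v\in T_x\T.$$
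Limit directions of shrinking chords are tangent, so $X$ is compact. We identify a pair of distinct points with its triple. In particular $O=V_1\times V_2$ is an open subset of $X$.

For $f\in\operatorname{Diff}^1(\T)$, put $D(f,\xi)=(fy-fx)/|y-x|$ if $x\neq y$, and $D(f,\xi)=d_xf\,v$ if $x=y$. This vector is never zero, and it is continuous in $(f,\xi)$. Indeed, with the retraction $\Pi(w_1,w_2)=(w_1/|w_1|,w_2/|w_2|)$, both cases are given by $\int_0^1d_{x+t(y-x)}(f\circ\Pi)\,v\dd t$ when $|x-y|<2$. Taking $f=\varphi_1(z)$ and $D=D(f,\xi)$, we obtain a continuous map and a continuous function on $Z\times X$:
$$\Phi(z,\xi)=\big(\Theta z,\,(fx,fy,D/|D|)\big),\qquad g(z,\xi)=\log|D|.$$
By \eqref{gronwall} and continuity,
\begin{equation}\label{dominate}
|g(z,\xi)|\leq G(z):=\log\frac\pi2+\int_0^1\|\nabla u_t(z)\|_\infty\dd t.
\end{equation}
Under $\mathbf P$ each $u_t$ has law $\mu$, so $G\in L^1(\mathbf P)$ by Proposition \ref{basic}(3).

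\begin{lemma}\label{invariant}
Let $\nu$ be a probability measure on $\HH\times X$ with first marginal $\mu$. If $m=\PP\times\nu$ is $\Phi$-invariant and $m(Z\times O)=0$, then $\int g\dd m\geq\lambda$.
\end{lemma}
\begin{proof}
By invariance, $m(\Phi^{-n}(Z\times O))=0$ for all $n$. Thus for $\nu$-a.e. $(u,\xi)$, the probability of ever entering $O$ is zero. By Lemma \ref{control}, $\nu$ is carried by $\{x=y\}$. On this set the chain rule gives
$$\sum_{k=0}^{n-1}g(\Phi^k(z,\xi))=\log|d_x\varphi_n(z)v|.$$
By \eqref{dominate} we have $g\in L^1(m)$, so its Birkhoff averages converge $m$-a.e. to a function with integral $\int g\dd m$. By Proposition \ref{growth} and Fubini's theorem, this function is at least $\lambda$ almost everywhere.
\end{proof}

\subsection{Cutting times}
Let $z=(\omega,u)$ have law $\mathbf P$. Let $c_1,c_2,\dots$ be independent fair coins with values in $\{1,2\}$, independent of $z$, and let $\E$ denote expectation over $z$ and the coins. Fix a continuous injective path $\gamma:[0,1]\to U_1$ and put $\gamma_k=\varphi_k(z)\circ\gamma$.

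We define nested non-degenerate intervals $I_k=[a_k,b_k]$, beginning with $I_0=[0,1]$. Call $k\geq1$ a \emph{cutting time} if
$$\gamma_k(a_{k-1})\in V_1\quad\text{and}\quad\gamma_k(b_{k-1})\in V_2.$$
If $k$ is not a cutting time, set $I_k=I_{k-1}$. If it is, let $a'$ be the first point of $I_{k-1}$ with $\gamma_k(a')\in\partial U_1$, and let $b'$ be the last one with $\gamma_k(b')\in\partial U_2$. Both exist by connectedness. The intervals $I_k^1=[a_{k-1},a']$ and $I_k^2=[b',b_{k-1}]$ satisfy
\begin{equation}\label{pieces}
\gamma_k(I_k^1)\subset U_1,\qquad\gamma_k(I_k^2)\subset U_2,
\end{equation}
and we set $I_k=I_k^{c_k}$.

Let $K_n$ be the number of cutting times in $\{1,\dots,n\}$, and put
$$\xi_k=(\gamma_k(a_k),\gamma_k(b_k))\in X,\qquad\ell_k=\log|\gamma_k(a_k)-\gamma_k(b_k)|.$$
The construction has the following properties.
\begin{enumerate}
\item[(P1)] $\xi_k$ is a Borel function of $u$, $\omega|_{[0,k]}$ and $c_1,\dots,c_k$. Hence $\theta_k\omega$ is independent of $(u_k,\xi_k)$.
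\item[(P2)] $\xi_k\notin O$ for all $k$. Indeed, at time $0$ and after a cut both endpoints lie in the same ball, and at other times this holds by definition.
\item[(P3)] If $k+1$ is not a cutting time, then $(\Theta^{k+1}z,\xi_{k+1})=\Phi(\Theta^kz,\xi_k)$. If it is, then $\ell_{k+1}\geq\log r$ by \eqref{margin}.
\end{enumerate}

\begin{proposition}\label{frequency}
One has $\kappa:=\liminf_{n\to\infty}\frac1n\E K_n>0$.
\end{proposition}
\begin{proof}
Suppose that $\frac1n\E K_n\to0$ along a subsequence, and consider the measures
$$m_n=\frac1n\sum_{k=0}^{n-1}\operatorname{Law}(\Theta^kz,\xi_k)$$
on $Z\times X$. They all have marginal $\mathbf P$ on $Z$ and $X$ is compact, so they are tight. Along a further subsequence they converge weakly to a measure $m$, again with marginal $\mathbf P$.

By (P1), each $m_n$ is the product of $\PP$ with a measure on $\HH\times X$, and hence so is $m$. Since $O$ is open, (P2) gives $m(Z\times O)=0$. By (P3), every bounded continuous function $\psi$ satisfies
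$$\Big|\int\psi\circ\Phi\dd m_n-\int\psi\dd m_n\Big|\leq2\|\psi\|_\infty\frac{1+\E K_n}{n},$$
so $m$ is $\Phi$-invariant. Lemma \ref{invariant} now yields $\int g\dd m\geq\lambda$.

On the other hand,
$$\ell_k+g(\Theta^kz,\xi_k)=\log|\gamma_{k+1}(a_k)-\gamma_{k+1}(b_k)|.$$
The right side equals $\ell_{k+1}$ if $k+1$ is not a cutting time. Otherwise it is at most $\log3\leq\ell_{k+1}+\log(3/r)$. Summing over $k$ and using $\ell_n\leq\log3$, we get
$$\int g\dd m_n\leq\frac{\log3-\ell_0+\log(3/r)\,\E K_n}{n},$$
and this bound tends to $0$ along our subsequence. By \eqref{dominate}, truncating $g$ at $\pm R$ changes its integral against $m$ or any $m_n$ by at most $\int_{\{G>R\}}G\dd\mathbf P$, which tends to $0$ as $R\to\infty$. Hence $\int g\dd m_n\to\int g\dd m$. We conclude that $\int g\dd m\leq0<\lambda$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec4}

We first convert the cuts into large finite shattered sets, and then pass to an infinite one.

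\subsection{Shattered sets of linear size}
Let $J_n(z)$ be a subset of $\{0,\dots,n\}$ of largest size shattered by $\T$ at $z$. Ties are broken lexicographically, so $J_n$ is Borel by Lemma \ref{closed}.

\begin{lemma}\label{linear}
There is $b>0$ such that $\E|J_n|\geq b(n+1)$ for all large $n$.
\end{lemma}
\begin{proof}
Fix $z$ and $n$. Write $\E_c$ for the average over the coins, and put $L(I)=\log_2N_n(z,\gamma(I))\geq0$ for an interval $I\subset[0,1]$. If $k\leq n$ is a cutting time, then \eqref{pieces}, Lemma \ref{pajor} and the inequality of arithmetic and geometric means give
$$L(I_{k-1})\geq1+\tfrac12\big(L(I_k^1)+L(I_k^2)\big).$$
The coins $c_1,\dots,c_{k-1}$ determine whether $k$ is a cutting time and what the two intervals are. The coin $c_k$ then chooses fairly between them. Therefore
$$\E_cL(I_{k-1})\geq\E_cL(I_k)+\E_c(K_k-K_{k-1}),$$
and summing over $1\leq k\leq n$ gives $\log_2N_n(z,\T)\geq L(I_0)\geq\E_cK_n$.

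For $0<t<1$, the maximality of $J_n(z)$ implies
$$N_n(z,\T)\leq\sum_{i\leq|J_n(z)|}\binom{n+1}{i}\leq t^{-|J_n(z)|}(1+t)^{n+1}.$$
Combining the two bounds and integrating over $z$, we obtain
$$\log_2(1/t)\,\E|J_n|\geq\E K_n-(n+1)\log_2(1+t).$$
By Proposition \ref{frequency} we can choose $t$ with $\log_2(1+t)<\kappa$, and the lemma follows.
\end{proof}

\subsection{Observable full-horseshoes}

\begin{proof}[Proof of Theorem \ref{main}]
Let $b$ be given by Lemma \ref{linear}, and define measures on $Z\times\Sigma$ by
$$\rho_n=\frac1{n+1}\sum_{k=0}^n\operatorname{Law}\big(S^k(z,J_n(z))\big).$$
They have marginal $\mathbf P$ on $Z$, so they are tight. Any weak limit point $\rho$ is $S$-invariant and has marginal $\mathbf P$, and $\rho(Y)=1$ by Lemma \ref{closed}. The set $C=\{(z,J):0\in J\}$ is open and closed, and $\rho_n(C)=\E|J_n|/(n+1)$. Hence $\rho(C)\geq b$.

Apply Birkhoff's theorem to the indicator of $C$. The density
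$$\delta(J)=\lim_{n\to\infty}\frac1n|J\cap\{0,\dots,n-1\}|$$
exists for $\rho$-a.e. $(z,J)$, and $\int\delta\dd\rho=\rho(C)\geq b$. So the Borel set
$$Y_b=\{(z,J)\in Y:\delta(J)\text{ exists and }\delta(J)\geq b\}$$
has positive $\rho$-measure. Its projection $Z_b$ to $Z$ is analytic, hence $\mathbf P$-measurable, and $\mathbf P(Z_b)\geq\rho(Y_b)>0$. Since $S(Y_b)\subset Y_b$, we have $\Theta(Z_b)\subset Z_b$, and Lemma \ref{ergodic} gives $\mathbf P(Z_b)=1$. For $z\in Z_b$, any $J$ with $(z,J)\in Y_b$ satisfies (a) and (b).
\end{proof}

The argument also gives a general criterion, which requires neither second derivatives nor an invariant volume.

\begin{proposition}
Let $M$ be a closed connected Riemannian manifold, and let $\Omega_0,H$ be Polish spaces. Let $T:\Omega_0\times H\to H$ and $f:\Omega_0\times H\to\operatorname{Diff}^1(M)$ be continuous. Given i.i.d. variables $\omega_n\in\Omega_0$ with law $\PP_0$, set
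$$u_{n+1}=T(\omega_n,u_n),\qquad\varphi_{n+1}=f(\omega_n,u_n)\circ\varphi_n,\qquad\varphi_0=\operatorname{id}.$$
Let $\mu$ be an ergodic stationary measure of $(u_n)$ such that $\log(\|df\|_\infty+\|df^{-1}\|_\infty)$ is $\PP_0\times\mu$-integrable. Suppose that the conclusions of Proposition \ref{growth} and Lemma \ref{control} hold for this system. Then so does the conclusion of Theorem \ref{main}, for any two disjoint closed balls of $M$.
\end{proposition}
\begin{proof}
Embed $M$ in a Euclidean space, use the induced metric, and let $\Pi$ be the nearest-point projection from a neighbourhood of $M$. Take $(\Omega,\PP)=(\Omega_0,\PP_0)^{\mathbb{Z}_+}$ with the shift. The ergodicity of $\mu$ gives Lemma \ref{ergodic}, and the integrability assumption provides an integrable bound $G$ in \eqref{dominate}. The rest of the proof is unchanged, with $3$ replaced by any number larger than both $1$ and the diameter of $M$.
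\end{proof}

\end{document}
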